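\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\Tr}{\boldsymbol{T\!r}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\id}{\mathit{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\IA}{\mathcal{I}_{\mathcal{A}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
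\newcommand{\bK}{\mathbb{K}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Scalars, Normal Forms and Tangles\\ in Ribbon Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasegawa and Lechenne showed that a reflexive object $A$ in a ribbon category gives a ribbon combinatory algebra, and that the internal PROB of this algebra recovers the category generated by $A$ if the trivial loop on $A$ is the identity. We remove this hypothesis. We compute the internal PROB in general, give a necessary and sufficient condition for recovery, and classify all reflexive ribbon PROBs over a given algebra. We then identify the free ribbon combinatory algebras with knotted lambda graphs, and prove that these have normal forms which are unique up to isotopy. It follows that the loop hypothesis is not necessary, and that the equational theory of ribbon combinatory algebras is decidable. We also determine exactly which tangles these algebras distinguish; the initial algebra is a complete invariant of framed unoriented knots. Finally, every small ribbon category embeds in the Karoubi envelope of an internal PROB.
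\end{abstract}

\section{Introduction}

Scott's representation theorem \cite{Sco80} relates models of the untyped lambda calculus to reflexive objects in cartesian closed categories. It now has planar, linear and braided versions \cite{Has22,DF26,Nes26}. Hasegawa and Lechenne \cite{HL24} extended the correspondence to ribbon categories, where lambda terms can be combined with knots. The elements of a reflexive object $A$ in a ribbon category $\bC$ form a \emph{ribbon combinatory algebra} $\cA$. The algebra in turn determines a ribbon category $\IA$, its \emph{internal PROB}, and there is a comparison functor
\[
F\colon \bC|_A\longrightarrow\IA
\]
from the full subcategory on the tensor powers of $A$. Their comparison theorem says that $F$ is an equivalence \emph{provided that} the trivial loop $\bigcirc=\mathit{Tr}^A(\id_A)$ equals $\id_I$. They leave open whether this condition is necessary. They also ask for algebras that give interesting invariants of tangles.

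To see what the condition means, consider a circle labelled by $A$. Since $A\cong A\otimes A^*$, we may split it lengthwise into two circles, or merge two parallel circles into one. Neither move removes the last circle. One therefore expects the condition to fail in the most basic model, the free one. We shall prove that it does fail there, and that $F$ is an equivalence nevertheless.

Our results are as follows.
\begin{enumerate}
\item \emph{The comparison without hypotheses.} The scalars of $\IA$ are the morphisms $z\colon A\to A$ with $z\otimes A=A\otimes z$. The functor $F$ is an equivalence if and only if each such $z$ is $s\otimes A$ for a unique scalar $s$ of $\bC$ (Theorem~\ref{thm:comparison}). Arbitrary reflexive ribbon PROBs are equivalent to algebras equipped with a monoid of scalars of an explicit kind (Theorem~\ref{thm:class}).
\item \emph{The free model.} Free ribbon combinatory algebras consist of knotted lambda graphs with unique normal forms (Theorem~\ref{thm:nf}). In these models $F$ is an equivalence although $\bigcirc\neq\id_I$ (Theorem~\ref{thm:freesat}). The equational theory is decidable (Theorem~\ref{thm:dec}).
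\item \emph{Tangles.} Two framed oriented tangles have the same value in all ribbon combinatory algebras exactly when they are related by isotopy and by doubling and reversing closed components (Theorem~\ref{thm:tangles}). Every Reshetikhin--Turaev invariant occurs inside a ribbon combinatory algebra (Theorem~\ref{thm:embed}).
\end{enumerate}

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation and states what we use from \cite{HL24}. Section~\ref{sec:comparison} compares algebras with categories. Section~\ref{sec:graphs} studies the free algebras, and Section~\ref{sec:tangles} treats tangles and gives concrete models. Related work is discussed in Section~\ref{sec:related}, and remaining questions in Section~\ref{sec:concl}.

\section{Ribbon categories and combinatory algebras}\label{sec:prelim}

\paragraph{Notations.}
Composition $f;g$ is in diagrammatic order. Monoidal categories are treated as strict, and the name of an object also denotes its identity. A \emph{scalar} is an endomorphism of the unit $I$. Scalars form a commutative monoid, and in a braided category $s\otimes X=X\otimes s$ for every scalar $s$.

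\subsection{Reflexive objects}

A \emph{ribbon category} \cite{Shu94,Tur94} has a braid $\sigma$, a twist $\theta$, and duals $X^*$ with units $\eta_X\colon I\to X\otimes X^*$ and counits $\varepsilon_X\colon X^*\otimes X\to I$, such that $(\theta_X)^*=\theta_{X^*}$. An object $A$ with a morphism $\app\colon A\otimes A\to A$ is \emph{reflexive} if every $f\colon X\otimes A\to A$ equals $(\cur(f)\otimes A);\app$ for a unique $\cur(f)\colon X\to A$. In a ribbon category this says that
\[
\psi=(A\otimes\eta_A);(\app\otimes A^*)\colon A\to A\otimes A^*
\]
is invertible, and then $\app=(\psi\otimes A);(A\otimes\varepsilon_A)$. Since $A\otimes A^*$ is isomorphic to its dual, we get $A\cong A^*\cong A\otimes A$ \cite{Hin22,HL24}.

A \emph{reflexive ribbon PROB} is a strict ribbon category whose objects are the natural numbers, with tensor $+$, together with $\app\colon2\to1$ making $1$ reflexive. All its positive objects are isomorphic, and we may take $n^*=n$. A \emph{morphism} of reflexive ribbon PROBs is an identity-on-objects strict monoidal functor preserving $\sigma$, $\theta$ and $\app$. It then preserves $\cur$. A reflexive object $A$ in a ribbon category $\bC$ gives a reflexive ribbon PROB $\bC|_A$ with hom-sets $\bC(A^{\otimes m},A^{\otimes n})$.

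\subsection{Ribbon combinatory algebras}

We write $a\circ b$ for $\BB\,a\,b$, associating to the right, and $a^\bullet$ for $\CC^+\II\,a$. Powers refer to $\circ$, with $a^0=\II$.

\begin{definition}[\cite{HL24}]
A \emph{ribbon combinatory algebra} is a set with a binary application and elements $\BB,\CC^\pm,\II,\bth^\pm,\Tr$ satisfying
\begin{gather*}
\BB\,a\,b\,c=a\,(b\,c),\qquad \CC^\pm a\,b\,c=a\,c\,b,\qquad \II\,a=a,\qquad \CC^+a\,b=\CC^-a\,b,\\
\BB\,\II=\II,\qquad \CC^+\BB\,\II=\BB\,\II,\qquad (\CC^+\BB\,\BB)\circ\BB\circ\BB=(\BB\,\BB)\circ\BB,\\
\CC^\pm\circ\CC^\mp=\BB\,(\BB\,\II),\qquad (\CC^+\BB\,\CC^\pm)\circ\BB\circ\BB=(\BB\,\CC^\pm)\circ\BB\circ\BB,\\
(\BB\,\CC^\pm)\circ\CC^\pm\circ(\BB\,\CC^\pm)=\CC^\pm\circ(\BB\,\CC^\pm)\circ\CC^\pm,\qquad (\BB\,\BB)\circ\CC^\pm=\CC^\pm\circ(\BB\,\CC^\pm)\circ\BB,\\
(\BB\,\bth^\pm)\circ\BB=(\CC^+\BB\,\bth^\pm)\circ\BB,\qquad \bth^\pm\circ\bth^\mp=\BB\,\II,\qquad \CC^+\bth^\pm a=\CC^+\II\,a,\\
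\BB\circ\bth^\pm=\bth^\pm\circ\CC^\pm\circ\bth^\pm\circ\CC^\pm\circ\BB,\\
(\CC^+\BB\,\Tr)\circ\BB=(\BB\,\Tr)\circ\BB^2,\qquad \Tr^2\circ(\CC^+\BB\,\CC^-)\circ(\BB\,\CC^+)=\Tr^2,\\
(\BB\,\Tr)\circ(\CC^+\BB\,\BB)\circ\BB=\BB\circ\Tr,\qquad \Tr\,\CC^\pm=\bth^\pm.\tag{T}
\end{gather*}
An element $a$ has \emph{arity} $m\to n$ if $a^\bullet\circ\BB^{m+1}=(\BB\,a)\circ\BB^n$.
\end{definition}

\begin{proposition}[{\cite[Sections 3--6]{HL24}}]\label{prop:HL}\
\begin{enumerate}
\item[(a)] For a ribbon combinatory algebra $\cA$, the elements of arity $m\to n$ form the hom-sets of a reflexive ribbon PROB $\IA$. Its identities are $\II$, and
\[
a;b=a\circ b,\quad 1+a=\BB\,a,\quad a+1=a,\quad \sigma_{1,1}^{\pm1}=\CC^\pm,\quad\theta_1^{\pm1}=\bth^\pm,\quad\app=\BB.
\]
An element $a$ has arity $m\to1$ iff $a=(a\,\II)^\bullet\circ\BB^m$. The element $\Tr$ has arity $1\to2$.
\item[(b)] Let $A$ be reflexive in a ribbon category $\bC$. For $f\colon A^{\otimes m}\to A^{\otimes n}$ put $F(f)=\cur^{m+1}((A\otimes f);\app_n)$, where $\app_n\colon A^{\otimes(1+n)}\to A$ is iterated application. Then $\cA=\bC(I,A)$ is a ribbon combinatory algebra with $a\,b=(a\otimes b);\app$ and
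\[
\BB=F(\app),\quad \II=F(\id_I),\quad \CC^\pm=F(\sigma_{A,A}^{\pm1}),\quad\bth^\pm=F(\theta_A^{\pm1}),\quad\Tr=F(\lam),
\]
where $\lam=(A\otimes(\eta_A;(A\otimes\theta_{A^*});\sigma_{A,A^*}));(\psi^{-1}\otimes A)$. Moreover $F\colon\bC|_A\to\IA$ is a morphism of reflexive ribbon PROBs, and $F(a)=a^\bullet$ for $a\in\cA$.
\item[(c)] The map $a\mapsto a^\bullet$ is an isomorphism from $\cA$ to the algebra $\IA(0,1)$.
\end{enumerate}
\end{proposition}

The following lemma lets us disregard $\Tr$ when checking that a map is a homomorphism.

\begin{lemma}\label{lem:Tr}
A map between ribbon combinatory algebras that preserves application and $\BB,\CC^\pm,\II,\bth^\pm$ also preserves $\Tr$.
\end{lemma}
\begin{proof}
Applying the first equation of (T) to $\CC^-$ and using the second gives $\Tr\circ(\BB\,\CC^-)\circ\BB=\BB\,\bth^-$. It suffices to show that at most one element $t$ of arity $1\to2$ can replace $\Tr$ here. In $\IA$, with $A=1$, the left-hand side is $(t\otimes A);(A\otimes\sigma^{-1}_{A,A});(\app\otimes A)$. By naturality of the braid it equals
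\[
(t'\otimes A);(A\otimes A\otimes\varepsilon_A),\qquad\text{where } t'=t;(\psi\otimes A);(A\otimes\sigma_{A^*,A}).
\]
This determines $t'$ by duality, and hence $t$, because $\psi$ and $\sigma$ are invertible.
\end{proof}

Thus $U\bC=\bC(0,1)$ defines a functor from reflexive ribbon PROBs to ribbon combinatory algebras. A homomorphism $h$ of algebras preserves arities, so it induces a morphism $\cI_h$ of internal PROBs. The formula for $F$ shows that $F\colon\bC\to\cI_{U\bC}$ is natural in $\bC$.

\section{Comparing algebras with categories}\label{sec:comparison}

\subsection{Saturated objects}

It is shown in \cite[Section 6]{HL24} that $F$ can only fail to be bijective on scalars. Here is a short proof.

\begin{lemma}\label{lem:off}
$F\colon\bC|_A(m,n)\to\IA(m,n)$ is bijective whenever $m+n>0$.
\end{lemma}
\begin{proof}
For $(m,n)=(0,1)$ this is Proposition~\ref{prop:HL}(c). In general choose, in $\bC|_A$, the unit $e\colon0\to m+m$ of a self-duality of $m$ and an isomorphism $q\colon n+m\to1$. Then $f\mapsto e;(f+m);q$ is a bijection $\bC|_A(m,n)\to\bC|_A(0,1)$. The morphisms $Fe$ and $Fq$ give such a bijection in $\IA$, and $F$ commutes with the two bijections.
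\end{proof}

\begin{definition}
For an object $A$ of a braided category $\bC$, let
\[
Z(A)=\{z\colon A\to A\mid z\otimes A=A\otimes z\},\qquad \zeta\colon\bC(I,I)\to Z(A),\quad \zeta(s)=s\otimes A.
\]
We call $A$ \emph{saturated} if the monoid homomorphism $\zeta$ is bijective. A reflexive ribbon PROB is saturated if its object $1$ is.
\end{definition}

\begin{lemma}\label{lem:intsat}
Every internal PROB is saturated.
\end{lemma}
\begin{proof}
As an element of $\cA$ we have $\zeta(s)=s+1=s$, so $\zeta$ is injective. Let $z\colon1\to1$ satisfy $1+z=z+1$, that is, $\BB\,z=z$. Then $z\,\II=\BB\,z\,\II=z\circ\II=z$. Proposition~\ref{prop:HL}(a) gives
\[
z^\bullet\circ\BB=(z\,\II)^\bullet\circ\BB=z=\BB\,z .
\]
So $z$ has arity $0\to0$, and it lies in the image of $\zeta$.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $A$ be any reflexive object of a ribbon category $\bC$, and let $\cA=\bC(I,A)$. There is a monoid isomorphism $\IA(0,0)\cong Z(A)$ under which $F\colon\bC(I,I)\to\IA(0,0)$ becomes $\zeta$. Hence $F$ is faithful iff $\zeta$ is injective, full iff $\zeta$ is surjective, and an equivalence iff $A$ is saturated.
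\end{theorem}
\begin{proof}
The functor $F$ is strict monoidal, and bijective on the hom-sets $(1,1)$ and $(2,2)$. It therefore maps $Z(A)$ isomorphically onto $Z(1)\subseteq\IA(1,1)$, and $F(\zeta s)=\zeta(Fs)$. By Lemma~\ref{lem:intsat}, $\zeta\colon\IA(0,0)\to Z(1)$ is an isomorphism. The last sentence follows from Lemma~\ref{lem:off}.
\end{proof}

\begin{corollary}\label{cor:retract}
If $I$ is a retract of $A$, then $F$ is an equivalence.
\end{corollary}
\begin{proof}
Let $i\colon I\to A$ and $r\colon A\to I$ satisfy $i;r=\id_I$. Then $i;\zeta(s);r=s$, so $\zeta$ is injective. For $z\in Z(A)$,
\[
z=(A\otimes i);(z\otimes A);(A\otimes r)=(A\otimes i);(A\otimes z);(A\otimes r)=\zeta(i;z;r).\qedhere
\]
\end{proof}

The scalar $\bigcirc$ factors through $A\otimes A^*\cong A$, so the corollary contains the comparison theorem of \cite{HL24}. Example~\ref{ex:vect} will show that it is strictly stronger.

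\begin{corollary}\label{cor:adj}
The functor $\cA\mapsto\IA$ is a full and faithful right adjoint of $U$, with unit $F$. It is an equivalence from ribbon combinatory algebras to saturated reflexive ribbon PROBs.
\end{corollary}
\begin{proof}
Identify $U\cI_\cB$ with $\cB$ by Proposition~\ref{prop:HL}(c). A homomorphism $h\colon U\bC\to\cB$ equals $U(F;\cI_h)$. Conversely, a morphism $G\colon\bC\to\cI_\cB$ satisfies $G;F=F;\cI_{UG}$ by naturality. The $F$ on the left is invertible by Lemma~\ref{lem:intsat} and Theorem~\ref{thm:comparison}, so $UG$ determines $G$. This gives an adjunction with invertible counit, whose unit is invertible exactly at the saturated PROBs.
\end{proof}

\subsection{All PROBs over a given algebra}

We now describe what $U$ forgets. Fix $\cA$ and write $Z_\cA=\IA(0,0)$. Let $T_\cA$ be the set of pairs $(u\colon0\to n,\ v\colon n\to0)$ in $\IA$ with $n>0$, modulo the equivalence generated by
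\[
(u;f,\ v)\sim(u,\ f;v)\qquad(f\colon k\to n,\ \ k,n>0).
\]
Write $[u,v]$ for a class, and define $\mu\colon T_\cA\to Z_\cA$ by $\mu[u,v]=u;v$. The monoid $Z_\cA$ acts on $T_\cA$ by
\[
z\cdot[u,v]=[z;u,\ v]=[u,\ v;z].
\]
The two expressions agree because $z;u=u;(z+n)$ and $(z+n);v=v;z$. For $u\colon0\to k$ and $u'\colon0\to l$ with $k,l>0$ we have $u+u'=u;(k+u')=u';(u+l)$. Moving the second factor across the comma gives
\begin{equation}\label{eq:key}
[u+u',\ v+v']=\mu[u',v']\cdot[u,v]=\mu[u,v]\cdot[u',v'].
\end{equation}

\begin{definition}
A \emph{scalar system} on $\cA$ is a commutative monoid $M$ with a monoid homomorphism $\pi\colon M\to Z_\cA$ and a map $\tau\colon T_\cA\to M$ such that, for $s\in M$ and $x\in T_\cA$,
\[
\pi(\tau x)=\mu(x),\qquad s\,\tau(x)=\tau(\pi(s)\cdot x).
\]
A morphism $(\cA,M,\pi,\tau)\to(\cA',M',\pi',\tau')$ consists of an algebra homomorphism $h$ and a monoid homomorphism $k$ with $\pi'(ks)=h(\pi s)$ and $k(\tau[u,v])=\tau'[hu,hv]$.
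\end{definition}

\begin{theorem}\label{thm:class}
The category of reflexive ribbon PROBs is equivalent to the category of ribbon combinatory algebras with a scalar system. The PROB $\bC$ corresponds to $U\bC$ with
\[
M=\bC(0,0),\qquad \pi=F,\qquad\tau[u,v]=F^{-1}u\,;F^{-1}v.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:off} these formulas define a scalar system. By naturality of $F$, a morphism $G\colon\bC\to\bC'$ gives a morphism $(h,k)=(UG,\,G|_{\bC(0,0)})$ of scalar systems.

Conversely, given $(h,k)$, the only possible $G$ is $k$ on scalars and $F;\cI_h;F^{-1}$ on the other hom-sets. The first condition on $(h,k)$ gives $G;F=F;\cI_h$ on all hom-sets. By Lemma~\ref{lem:off}, $G$ therefore preserves every operation whose result is not a scalar. It preserves products of scalars because $k$ does, and composites $0\to n\to0$ with $n>0$ by the second condition. So our functor is full and faithful.

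It remains to realise a given $(\cA,M,\pi,\tau)$. Put $\bC(0,0)=M$ and $\bC(m,n)=\IA(m,n)$ otherwise. Let $\Pi\colon\bC\to\IA$ be $\pi$ on $M$ and the identity elsewhere. We define the operations as follows.
\begin{itemize}
\item A composite or tensor whose type is not $0\to0$ is computed in $\IA$ after applying $\Pi$.
\item The composite and the tensor of two scalars are their product in $M$.
\item For $u\colon0\to n$ and $v\colon n\to0$ with $n>0$, we set $u;v=\tau[u,v]$.
\end{itemize}
Identities, braids, twists, dualities and $\app$ are those of $\IA$, except that those of type $0\to0$ are $1\in M$.

The map $\Pi$ preserves all of this structure and is injective outside $M$. Hence $1$ is reflexive, and every instance of a ribbon category axiom whose type is not $0\to0$ holds. The instances involving only scalars hold because $M$ is a commutative monoid. Two families remain.

\emph{Associativity} of $0\xrightarrow{f}k\xrightarrow{g}l\xrightarrow{h}0$. If $k,l>0$, this is the relation defining $T_\cA$. If $k=0<l$, it reads $\tau(\pi f\cdot[g,h])=f\,\tau[g,h]$, which is an axiom of scalar systems. The case $l=0<k$ is symmetric.

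\emph{Interchange}, $(f+f');(g+g')=(f;g)+(f';g')$, for $0\xrightarrow{f}k\xrightarrow{g}0$ and $0\xrightarrow{f'}l\xrightarrow{g'}0$. If $l=0<k$, the left side is $\tau(\pi(f'g')\cdot[f,g])=f'g'\,\tau[f,g]$, as required. The case $k=0<l$ is symmetric. If $k,l>0$, then by \eqref{eq:key} the left side is
\[
\tau(\mu[f',g']\cdot[f,g])=\tau(\pi(\tau[f',g'])\cdot[f,g])=\tau[f',g']\,\tau[f,g].
\]

So $\bC$ is a reflexive ribbon PROB. The morphism $\Pi$ induces an isomorphism $U\bC\cong\cA$, under which it corresponds to $F$ by Corollary~\ref{cor:adj}. The scalar system of $\bC$ is thus the given one.
\end{proof}

\begin{example}\label{ex:systems}
The system $M=Z_\cA$, $\pi=\id$, $\tau=\mu$ gives $\IA$ itself. For another, take $M=Z_\cA\times\{0,1\}$, with multiplication in the second factor, $\pi$ the projection and $\tau(x)=(\mu x,0)$. Then $F$ is full but not faithful. This works for every $\cA$, so no condition on the algebra alone can make $F$ an equivalence.
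\end{example}

\section{Knotted lambda graphs}\label{sec:graphs}

\subsection{The free algebras}

All topology below is piecewise linear. A \emph{ribbon graph} \cite{RT90,Tur94} is a compact oriented surface in a cube, decomposed into coupons, directed bands and directed annuli. A coupon is a labelled rectangle with an input side and an output side. Each end of a band is attached to such a side, at a \emph{port}, or to the input or output face of the cube. The ends on a side or face spell a word in $+$ and $-$, according to the directions of the bands. Isotopies are ambient and fix the boundary of the cube.

Fix a set $V$ of variables, and write $A$ for the word $+$ and $A^*$ for the word $-$. A \emph{lambda graph} is a ribbon graph whose coupons are of the forms
\[
\lambda\colon A\otimes A^*\to A,\qquad @\colon A\to A\otimes A^*,\qquad v\colon I\to A\quad(v\in V).
\]
The output of $\lambda$ and the input of $@$ are their \emph{principal} ports. Their other ports are \emph{auxiliary}. Isotopy classes of lambda graphs form a strict ribbon category $\bG_V$ with the following universal property.

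\begin{proposition}[{\cite{RT90}, \cite[Theorem I.2.5]{Tur94}}]\label{prop:RT}
Let $X$ be an object of a strict ribbon category $\bC$, and assign to each coupon label a morphism of the corresponding type. This assignment extends to a unique strict monoidal functor $\bG_V\to\bC$ which preserves braids and twists and sends $A,A^*,\eta_A,\varepsilon_A$ to $X,X^*,\eta_X,\varepsilon_X$.
\end{proposition}

Let $\bK_V$ be the quotient of $\bG_V$ by the monoidal congruence generated by $\lambda;@=\id$ and $@;\lambda=\id$. In $\bK_V$ the object $A$ is reflexive, with $\psi=@$. Put $\cK_V=\bK_V(I,A)$. We omit $V$ when it is empty.

Choose an isomorphism $A^*\cong A$ in $\bK_V$. Conjugating by it at every letter $-$ gives a full and faithful strict monoidal functor $R\colon\bK_V\to\bK_V|_A$. It preserves braids and twists, and it is the identity on $\bK_V|_A$.

\begin{proposition}\label{prop:free}
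$\cK_V$ is the free ribbon combinatory algebra on $V$.
\end{proposition}
\begin{proof}
Let $\bC$ be a reflexive ribbon PROB with elements $a_v\in\bC(0,1)$. We claim that exactly one morphism $\bK_V|_A\to\bC$ sends each $v$ to $a_v$. Taking $\bC=\cI_\cB$, the proposition then follows from Corollary~\ref{cor:adj}.

Proposition~\ref{prop:RT}, with $@\mapsto\psi$ and $\lambda\mapsto\psi^{-1}$, gives a functor $H\colon\bK_V\to\bC$ whose restriction is such a morphism. Let $G$ be another. The functor $R;G$ sends $(\eta_A,\varepsilon_A)$ to a duality of $1$ with itself. Duals are unique up to isomorphism. So, after conjugating by an automorphism of $1$ at every letter $-$, it sends $(\eta_A,\varepsilon_A)$ to the chosen duality of $\bC$. This conjugation does not change the restriction $G$. The conjugated functor preserves braids, twists and $\app$, so it sends $@$ to $\psi$ and $\lambda$ to $\psi^{-1}$. It is therefore $H$.
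\end{proof}

\subsection{Normal forms}

Write $\Gamma\approx\Gamma'$ if the lambda graphs $\Gamma$ and $\Gamma'$ are isotopic after forgetting the directions of their annuli. The surface orientation of an annulus is also immaterial, since a half-turn about its core reverses it. We use three reductions of a graph $\Gamma$.

\begin{itemize}
\item[$(\beta)$] Suppose that a band joins the principal ports of a $\lambda$ and an $@$. The band and the two coupons form a disc. Replace this disc by two disjoint strips inside it which join corresponding auxiliary ports.
\item[$(\eta)$] Suppose that bands $b_+$ and $b_-$ join the corresponding auxiliary ports of an $@$ and a $\lambda$. Suppose also that the boundary circle of $\Gamma$ running between $b_+$ and $b_-$ bounds an embedded disc $D$ whose interior misses $\Gamma$. Delete $b_-$, and narrow the two coupons and $b_+$ to a strip joining the principal ports.
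\item[$(\ell)$] Suppose that two annuli $L$ and $L'$ of $\Gamma$ are \emph{parallel}: a boundary circle of $L$ and one of $L'$ together bound an embedded annulus $D$ whose interior misses $\Gamma$. Delete $L$.
\end{itemize}
In the following pictures $D$ is shaded. The annuli in $(\ell)$ may be knotted, and linked with the rest of the graph.
\[
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\draw (0,.7)--(1,0)--(0,-.7) (1,0)--(2.4,0) (3.4,.7)--(2.4,0)--(3.4,-.7);
\node[draw,fill=white,inner sep=2pt] at (1,0) {\scriptsize$\lambda$};
\node[draw,fill=white,inner sep=2pt] at (2.4,0) {\scriptsize$@$};
\end{tikzpicture}
\ \to_\beta\
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\draw (0,.7) to[bend right=25] (2,.7);
\draw (0,-.7) to[bend left=25] (2,-.7);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\draw (0,0)--(1,0) (3,0)--(4,0);
\filldraw[fill=black!15] (2,0) ellipse (1 and .7);
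\node[draw,fill=white,inner sep=2pt] at (1,0) {\scriptsize$@$};
\node[draw,fill=white,inner sep=2pt] at (3,0) {\scriptsize$\lambda$};
\end{tikzpicture}
\ \to_\eta\
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\draw (0,0)--(1.6,0);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\filldraw[fill=black!15] (0,0) circle (.9);
\filldraw[fill=white] (0,0) circle (.55);
\end{tikzpicture}
\ \to_\ell\
\begin{tikzpicture}[scale=.5,thick,baseline=-.5ex]
\draw (0,0) circle (.55);
\end{tikzpicture}
\]
An isotopy carries redexes to redexes and reducts to reducts, so reduction is defined on $\approx$-classes.

\begin{lemma}\label{lem:sound}
Two lambda graphs are equal in $\bK_V$ iff their $\approx$-classes are connected by reductions and inverse reductions.
\end{lemma}
\begin{proof}
The congruence defining $\bK_V$ is generated by replacing $\lambda;@$ or $@;\lambda$ by an identity inside a graph. Such a replacement is a $\beta$-step or an $\eta$-step.

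Conversely, a $\beta$-redex is a disc, and so is an $\eta$-redex together with $D$. An isotopy shrinks this disc to a small flat one. There it has the form $\lambda;@$ or $@;\lambda$, and the reduct has the form of an identity. So these steps preserve the morphism in $\bK_V$.

Next take an annulus $L$. Insert $@;\lambda$ in it, and $\beta$-reduce along the remaining band. This replaces $L$ by its \emph{double}, a pair of parallel, oppositely directed annuli inside $L$. Such a pair of directions is invariant under a half-turn within the surface. Hence the double does not depend on the direction of $L$, and $\approx$ preserves the morphism in $\bK_V$.

Finally, in an $\ell$-redex the pair $L,L'$ is, up to $\approx$, the double of $L\cup D\cup L'$. This annulus can be shrunk to $L'$. So $\ell$-steps also preserve the morphism.
\end{proof}

A redex can have many different surfaces $D$, and they may intersect. We never need to compare them, because the reduct is a subsurface of $\Gamma$ which \emph{does not depend on $D$}.

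\begin{theorem}\label{thm:nf}
Reduction of $\approx$-classes is terminating and confluent. Two lambda graphs are equal in $\bK_V$ iff their normal forms are $\approx$-equivalent.
\end{theorem}
\begin{proof}
Each step lexicographically decreases the pair (number of coupons, number of annuli). By Newman's lemma \cite{New42} and Lemma~\ref{lem:sound}, it suffices to join any two steps from one class. We may take both steps from the same surface $\Gamma$. The \emph{support} of a redex is its pair of coupons or its pair of annuli.

\emph{Disjoint supports.} A step changes only its support and bands with both ends on its support, and it only removes material. So each redex survives the other step, with the same $D$ if it has one. The two steps commute.

\emph{Two $\beta$-redexes, or two $\eta$-redexes, with a common coupon.} The common coupon determines the bands of the redex and the other coupon. The reducts coincide.

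\emph{A $\beta$-redex and an $\eta$-redex with exactly one common coupon.} The three coupons, the three bands of the redexes and $D$ form a disc. After an isotopy it has the form $\lambda;@;\lambda$ or $@;\lambda;@$. Both steps give $\lambda$ in the first case and $@$ in the second.

\emph{A $\beta$-redex and an $\eta$-redex with two common coupons.} The two coupons, the three bands and $D$ form an annulus. The $\eta$-step leaves one copy of this annulus and the $\beta$-step leaves two parallel copies. An $\ell$-step joins the results.

\emph{Two $\ell$-redexes with a common annulus $L$.} If $L$ and $L'$ are parallel, then $\Gamma\setminus L\approx\Gamma\setminus L'$, by sliding across $D$. So both reducts are equivalent to $\Gamma\setminus L$.
\end{proof}

Proposition~\ref{prop:HL}(b) assigns a lambda graph $I\to A$ to each term built from variables and the constants. With Proposition~\ref{prop:free} we obtain a completeness theorem.

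\begin{corollary}\label{cor:complete}
An equation between terms holds in all ribbon combinatory algebras iff the graphs of its two sides have $\approx$-equivalent normal forms.
\end{corollary}

\subsection{The loop condition is not necessary}

\begin{theorem}\label{thm:freesat}
In $\bK_V$ the unit $I$ is not a retract of $A$, and in particular $\bigcirc\neq\id_I$. Nevertheless $F\colon\bK_V|_A\to\cI_{\cK_V}$ is an isomorphism.
\end{theorem}
\begin{proof}
A composite $I\to A\to I$ is a non-empty graph, and a reduct of a non-empty graph is non-empty. By Theorem~\ref{thm:nf} the composite differs from $\id_I$, which is the empty graph.

By Theorem~\ref{thm:comparison} it remains to show that $A$ is saturated. If $\Gamma$ is normal, then so are $\Gamma\otimes A$ and $A\otimes\Gamma$, since any redex would survive the erasure of the extra band.

Let $s$ and $s'$ be normal closed graphs with $\zeta(s)=\zeta(s')$. Then $s\otimes A\approx s'\otimes A$, and erasing the extra band gives $s\approx s'$. So $\zeta$ is injective.

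Let $z\in Z(A)$ be normal. Then $z\otimes A\approx A\otimes z$. In $z\otimes A$, the component containing the second input is a single band ending at the second output. The same must hold in $A\otimes z$. So $z$ consists of one band and a closed graph $s$, which at this point might be linked with the band. Erase the second band from both sides of the equivalence. What remains is $z\approx A\otimes s$, so $z=\zeta(s)$.
\end{proof}

We can now complement Example~\ref{ex:systems} by showing that fullness can fail too.

\begin{example}\label{ex:notfull}
Let $\cA=\cK\times\cK$. Arity is defined by an equation, so $Z_\cA=Z_\cK\times Z_\cK$. Since $\mu(T_\cA)$ is an ideal of $Z_\cA$, the set $M=\mu(T_\cA)\cup\{1\}$ is a submonoid. With $\pi$ the inclusion and $\tau=\mu$, it is a scalar system. By Theorem~\ref{thm:freesat} we have $1\notin\mu(T_\cK)$ and $\bigcirc\ne1$, so $(1,\bigcirc)\notin M$. For the corresponding PROB, $F$ is faithful but not full.
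\end{example}

\subsection{Decidability}

A compact $3$-manifold is \emph{irreducible} if every embedded $2$-sphere in it bounds a ball. We use two algorithms on triangulated compact connected orientable $3$-manifolds.
\begin{itemize}
\item[(H)] One can decide irreducibility, and find a sphere bounding no ball if there is one \cite[Section 4.1]{Mat07}.
\item[(M)] Let $E$ and $E'$ be irreducible, with non-empty boundary, and not balls. Let $P\subset\partial E$ and $P'\subset\partial E'$ be graphs without isolated points whose complements in the boundary are unions of open discs. One can decide whether some homeomorphism $E\to E'$ takes $P$ to $P'$.
\end{itemize}
Statement (M) is a case of the Haken--Matveev recognition theorem \cite[Theorem 6.1.6]{Mat07}. Indeed, the condition on the complements makes the pairs boundary-irreducible, and an irreducible manifold with non-empty boundary is a handlebody or is sufficiently large \cite[Section 4.1]{Mat07}. So the pairs are Haken in Matveev's sense.

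The next proof adapts the method of \cite{FMQS} from spatial graphs to ribbon graphs. For the standard facts of piecewise linear topology that it uses, see \cite{RS72}.

\begin{lemma}\label{lem:isotopy}
The relation $\approx$ is decidable.
\end{lemma}
\begin{proof}
Let $\Gamma$ and $\Gamma'$ have the same ends, and place the cube in $S^3$. Let $N$ be the union of the closed outside of the cube with a thickening $\Gamma\times[-1,1]$, oriented compatibly with $S^3$. Define $N'$ likewise.

Consider the homeomorphisms $f\colon\Gamma\to\Gamma'$ which fix the ends and preserve orientation, labels, ports and directions of bands. They fall into finitely many isotopy classes, which can be listed. A class is determined by the bijection of coupons, bands and annuli, together with the matching of the boundary circles of the annuli. Each $f$ gives an orientation-preserving homeomorphism $\hat f\colon N\to N'$, equal to $f\times\id$ inside the cube and the identity outside.

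Thickenings are unique up to ambient isotopy. A homeomorphism of the cube fixing its boundary is isotopic to the identity, by the Alexander trick. Hence $\Gamma\approx\Gamma'$ iff some $\hat f$ in our list extends to a homeomorphism of $S^3$. It remains to decide this for a given $\hat f$.

Using (H) repeatedly, divide the components of $N$ by spheres into parts $N_1,\dots,N_k$ whose exteriors $E_i=S^3\setminus\operatorname{int}N_i$ are irreducible. Do the same for $N'$. The partition is canonical: two components lie in different parts iff a sphere missing $N$ separates them. An extension of $\hat f$ must therefore match the parts, and it extends each $\hat f|_{N_i}$.

Conversely, suppose that $\hat f$ matches the parts and each $\hat f|_{N_i}$ extends. The exterior of $N$ is the connected sum of the $E_i$, and the extensions preserve orientation. By the disc theorem they can be adjusted to agree on the summing spheres, so $\hat f$ extends. We are reduced to deciding whether a given homeomorphism $g\colon\partial E\to\partial E'$ extends to $E\to E'$, where $E$ and $E'$ are irreducible.

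If $\partial E$ contains a sphere, then $E$ and $E'$ are balls and $g$ extends. Otherwise choose a simplicial triangulation of $\partial E$ and number its vertices. Let $P$ be its $1$-skeleton with $j$ short pendant arcs attached at the $j$th vertex, and let $P'=g(P)$. An extension of $g$ takes $P$ to $P'$. Conversely, a homeomorphism $E\to E'$ taking $P$ to $P'$ agrees with $g$ on the vertices, as one sees by counting pendant arcs. It therefore sends each edge and each triangle where $g$ does. Its restriction to $\partial E$ is then isotopic to $g$, so $g$ extends. Now apply (M).
\end{proof}

\begin{theorem}\label{thm:dec}
The equational theory of ribbon combinatory algebras is decidable.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:complete} and Lemma~\ref{lem:isotopy}, it suffices to compute normal forms. The $\beta$-redexes of $\Gamma$ can be read off from its ports.

There are finitely many \emph{candidates} for the other rules: an $@$ and a $\lambda$ with corresponding auxiliary ports joined, or an ordered pair of distinct annuli $L,L'$. For each candidate, form the reduct $\Gamma'$, which can be done without knowing $D$. Then form $\Gamma''$ from $\Gamma'$ by inserting $@;\lambda$ in the new strip, or by doubling $L'$, respectively. Thus $\Gamma''$ reduces to $\Gamma'$.

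If the candidate is a redex, then $\Gamma''\approx\Gamma$. Conversely, if $\Gamma''\approx\Gamma$, then the class of $\Gamma$ reduces to that of $\Gamma'$. So Lemma~\ref{lem:isotopy} either finds a reduction or shows that $\Gamma$ is normal. Repeating this terminates by Theorem~\ref{thm:nf}.
\end{proof}

\section{Tangles and concrete models}\label{sec:tangles}

\subsection{Which tangles can be distinguished}

A framed oriented tangle is a lambda graph $\Gamma$ without coupons. Applying Proposition~\ref{prop:RT} to the object $1$ of $\IA$ gives its value $\sem{\Gamma}_\cA\in\cA$. Changing the duality on $1$ changes this value only by fixed isomorphisms at the ends. So equality of values does not depend on that choice.

\begin{theorem}\label{thm:tangles}
For framed oriented tangles $\Gamma$ and $\Gamma'$ with the same ends, the following are equivalent.
\begin{enumerate}
\item $\sem{\Gamma}_\cA=\sem{\Gamma'}_\cA$ in every ribbon combinatory algebra $\cA$.
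\item $\sem{\Gamma}_\cK=\sem{\Gamma'}_\cK$ in the initial algebra $\cK$.
\item In each tangle, repeatedly delete a closed component parallel to another closed component, for as long as possible. The resulting tangles are isotopic, up to the directions of their closed components.
\end{enumerate}
\end{theorem}
\begin{proof}
Only $(\ell)$ applies to a tangle. So by Theorem~\ref{thm:nf}, (3) says that $\Gamma=\Gamma'$ in $\bK$. Every interpretation factors through $\bK$, so (3) implies (1). Clearly (1) implies (2). For a suitable duality on $1$, the interpretation in $\cK$ is $R;F$. This functor is faithful by Theorem~\ref{thm:freesat}, so (2) implies (3).
\end{proof}

\begin{corollary}
$\sem{-}_\cK$ is a complete invariant of framed unoriented knots. It is also a complete invariant of framed oriented tangles with given ends and no closed components, and in particular of long framed oriented knots.
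\end{corollary}

\subsection{Every ribbon category occurs}

Let $\bC$ be a small ribbon category. We define a category $\Rel(\bC)$ whose objects are set-indexed families $(X_i)$ of objects of $\bC$. A morphism $(X_i)\to(Y_j)$ is a set of triples $(i,f,j)$ with $f\colon X_i\to Y_j$. Composition and tensor are
\begin{align*}
S;S'&=\{(i,\ f;g,\ k)\mid(i,f,j)\in S\text{ and }(j,g,k)\in S'\text{ for some }j\},\\
S\otimes S'&=\{((i,k),\ f\otimes g,\ (j,l))\mid(i,f,j)\in S,\ (k,g,l)\in S'\}.
\end{align*}
The unit is the one-member family $(I)$, with index $*$, and the dual of $(X_i)$ is $(X_i^*)$. The identity, twist, braid, unit and counit consist respectively of all triples
\[
(i,\id,i),\quad(i,\theta_{X_i},i),\quad((i,j),\sigma_{X_i,Y_j},(j,i)),\quad(*,\eta_{X_i},(i,i)),\quad((i,i),\varepsilon_{X_i},*).
\]
On indices these are the structure maps of the compact closed category of relations. Each ribbon axiom holds because it holds there and, triple by triple, in $\bC$.

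The \emph{Karoubi envelope} of a category has its idempotents as objects. A morphism $e\to e'$ is an $f$ with $e;f;e'=f$. The envelope inherits tensor, braid and twist.

\begin{theorem}\label{thm:embed}
For every small ribbon category $\bC$ there are a ribbon combinatory algebra $\cA$ and a faithful strong monoidal functor from $\bC$ to the Karoubi envelope of $\IA$ which preserves braids and twists. The scalars of $\IA$ are the sets of scalars of $\bC$. The value of a framed oriented link is the set of its Reshetikhin--Turaev invariants over all colourings by objects of $\bC$.
\end{theorem}
\begin{proof}
Let $\kappa$ be an infinite cardinal at least the number of objects of $\bC$. Let $A$ be the family listing each object $\kappa$ times. The family $A\otimes A^*$ has $\kappa$ members. Each isomorphism class occurs $\kappa$ times in it, since $X\otimes I^*\cong X$. A bijection of indices matching isomorphism classes therefore gives $A\cong A\otimes A^*$. So $A$ is reflexive in $\Rel(\bC)$, and we let $\cA$ be its algebra.

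One-member families and singleton morphisms give a faithful functor $J\colon\bC\to\Rel(\bC)$ which preserves tensors, braids and twists. Choosing an occurrence of $X$ in $A$ gives $i_X\colon JX\to A$ and $r_X\colon A\to JX$ with $i_X;r_X=\id$. In particular $I$ is a retract of $A$, so $\IA\cong\Rel(\bC)|_A$ by Corollary~\ref{cor:retract}. This identifies the scalars.

The required functor sends $X$ to $r_X;i_X$ and $f\colon X\to Y$ to $r_X;Jf;i_Y$. Its structure isomorphisms are $(r_X\otimes r_Y);i_{X\otimes Y}$ and $i_I$. It preserves braids and twists by their naturality.

Finally, evaluate a link diagram using the triples above. The index is forced to be constant along each component and is otherwise arbitrary. Each choice of indices contributes the value in $\bC$ of the link with that colouring.
\end{proof}

Inserting the idempotent $r_X;i_X$ on a component selects the colour $X$, so each individual invariant can be recovered. For example, the coloured Jones polynomials all arise within a single algebra.

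\begin{example}\label{ex:vect}
Let $\bC$ be a skeleton of the finite-dimensional rational vector spaces. Then $\bigcirc=\{0,1,2,\dots\}$ is the set of all dimensions, whereas $\id_I=\{1\}$. This is an elementary model with $\bigcirc\ne\id_I$ in which $F$ is an equivalence.
\end{example}

\section{Related Work}\label{sec:related}

\subsection{Representation theorems}

Arities and internal operads are due to Hasegawa \cite{Has22}, who relates them to closed operads by an adjunction. The closest earlier work is \cite{HL24}, from which we take Proposition~\ref{prop:HL} and the statement of Lemma~\ref{lem:off}. That paper gives PROBs over the trivial algebra for which $F$ is not faithful; Example~\ref{ex:systems} extends the idea to every algebra.

The representation theorems of Hyland \cite{Hyl17}, De Faveri \cite{DF26} and Nester \cite{Nes26} use operads. Operads have no morphisms $0\to0$, so the issue of scalars does not arise there. Hines \cite{Hin22} characterises reflexive objects of compact closed categories as the self-dual, self-similar ones. The equaliser condition defining saturation has the form familiar from descent theory. The category $\Rel(\bC)$ is a variant, with arbitrary sets, of the matrix construction used by Abramsky and Duncan \cite{AD06}.

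\subsection{Graph rewriting and topology}

The graphical $\beta$- and $\eta$-rules are well known from interaction nets \cite{Laf97,Maz09} and from trivalent graphs for lambda terms \cite{Bul12,Zei18}. Hasegawa \cite{Has20} proves confluence and decidability for the braided lambda calculus, which has no trace.

Our three rules are analogous to the three reductions of annular strand diagrams used by Belk and Matucci \cite{BM14} for conjugacy in Thompson's groups. In particular, the idea of merging parallel loops appears there. Matucci \cite{Mat08} outlines a version for ribbon surfaces, and Bux and Santos Rego have announced a solution of the conjugacy problem for the braided Thompson group by such diagrams (see \cite{Tar24}). Those diagrams close up around a fixed circle direction and concern an isomorphism $A\cong A\otimes A$. Ours are arbitrary ribbon graphs for $A\cong A\otimes A^*$.

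Friedl, Munser, Quintanilha and Santos Rego \cite{FMQS} recognise spatial graphs by splitting them into pieces and applying Matveev's theorem to marked exteriors. Lemma~\ref{lem:isotopy} follows this plan. It is shorter because the ribbon structure provides a boundary pattern whose complement consists of discs.

\section{Summary and future work}\label{sec:concl}

\paragraph{Summary.}
Ribbon combinatory algebras are equivalent to saturated reflexive ribbon PROBs, and an arbitrary reflexive ribbon PROB is an algebra with a scalar system. For the comparison functor we have
\[
\bigcirc=\id_I\ \Longrightarrow\ I\text{ is a retract of }A\ \Longrightarrow\ A\text{ is saturated}\ \Longleftrightarrow\ F\text{ is an equivalence}.
\]
Neither of the first two implications can be reversed (Example~\ref{ex:vect} and Theorem~\ref{thm:freesat}). The free algebras consist of knotted lambda graphs in normal form. This description decides the equational theory and determines which tangles can be distinguished.

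\paragraph{Future work.}
We give no complexity bound in Theorem~\ref{thm:dec}. By Theorem~\ref{thm:tangles}, the problem includes the equivalence problem for framed knots. We have not shown that the braided lambda calculus embeds in the initial ribbon combinatory algebra, although Theorem~\ref{thm:nf} turns this into a question about isotopy of normal graphs. The problem posed in \cite{HL24} of characterising the algebras whose internal PROB is traced but not necessarily ribbon is also not addressed here.

\end{document}
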